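# Information-theoretic Capacity of Arbitrarily Clustered Networks: The Exact Error of the Min-Cut Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical information-theoretic scaling laws of ad hoc networks agree with the min-cut bound, which treats every cut as a MIMO link. We determine how far this agreement extends to arbitrary node placements, under fast fading with full channel knowledge and path-loss exponent $2<\alpha<4$. With random source–destination pairs, every placement of $n$ nodes achieves the bound to within $n^{(\alpha-2)(4-\alpha)/(4\alpha)}$ times a poly-logarithmic factor, and this exponent is best possible. For a single flow the best exponent is $1-\alpha/4$. When $\alpha>3$, a polynomial loss occurs even in extended networks with a minimum separation. We also obtain the exact capacity exponent of a new operational regime of clustered random networks. Finally, for every $\alpha>2$, reversing all flows can change the capacity polynomially, so no form of the cut-set bound describes the capacity region.

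## I. Introduction and related work

The study of capacity scaling in ad hoc networks began with the multi-hop analysis of [1]. Information-theoretic laws followed for uniformly placed nodes [2], [3], for arbitrarily placed nodes when $\alpha\le3$ [4], and for clustered nodes drawn from a shot-noise Cox process [5]. These results share one form. Each cut is regarded as a MIMO link, and a cooperative scheme reaches the limit set by the most congested cut to within a factor $n^{o(1)}$. We call this the *min-cut law*.

The natural question is whether the law holds for every topology. For $\alpha>3$, Niesen, Gupta and Shah [4] settle an adversarial placement of prescribed regularity. Garetto, Nordio, Chiasserini and Leonardi [5] settle one random model and point to more general topologies. For uniform placements the law extends to all balanced traffic, and to all traffic when $\alpha>5$ [6]. Flow–cut approximations for general topologies appear in [7], [8], but they do not determine the scaling exponent of general power-limited networks.

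We show that the law is false in general, and we find its exact worst-case error for $2<\alpha<4$.

First, we give a scheme for every placement. It comes within a factor $n^{0.086}$ of the min-cut bound under random pairing, with no regularity assumption.

Second, we construct placements on which no code improves on the exponent of this scheme. A large set of nodes can beamform to a small one only after sharing its data, and the min-cut bound does not charge for the sharing. The same effect produces a new regime in clustered random networks.

Third, we show that beamforming under per-node power constraints creates effectively one-way links, although all path losses are symmetric. For some traffic patterns this defeats every bound based on cut loads.

The closest precursor of our converse is due to Niesen and Diggavi [9]. In the diamond relay network, whose gains are free parameters, they showed that evaluating all cuts under one input law can improve polynomially on separately optimized cuts. Lemma 3 extends their idea to arbitrary networks and traffic. Our schemes use the matching of channel states from [10], [11], the quantized precoding of [4], and the passage from cuts to flows of [7], [14]. The proof of Theorem 5 adapts the directed-cycle argument for wired networks [12].

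## II. System Assumptions and Notation

### A. Network Topology

The node set $V$ consists of $n$ points in the plane, with distances $n^{-\kappa}\le d_{ik}\le n^{\kappa}$ for a fixed $\kappa$. A *link* is an ordered pair of distinct nodes. It has *scale* $d$ if $d$ is a power of two and its length lies in $[d,2d)$. There are $O(\log n)$ scales. For a cut $S\subset V$ we write $\langle S\rangle=\min(|S|,|S^c|)$.

Throughout, $n$ is large and constants depend only on the fixed parameters. We write $f\lesssim f'$ if $f\le(\log n)^{O(1)}f'$, and $f\asymp f'$ if this holds in both directions. "With high probability" (w.h.p.) means with probability $1-O(1/n)$.

### B. Communication Model

The channel is that of [2]–[5], with the unit of length chosen to normalize the power. Node $k$ receives

$$y_k[t]=\sum_{i\ne k}h_{ik}[t]\,x_i[t]+z_k[t],\qquad h_{ik}[t]=\sqrt{g_{ik}}\;\omega_{ik}[t],\qquad g_{ik}=d_{ik}^{-\alpha}.$$

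The noise is i.i.d. $\mathcal N_{\mathbb C}(0,1)$. The phases $\omega_{ik}[t]$ are uniform on the unit circle, independent across links, jointly stationary and ergodic in time, and known to all nodes at time $t$. Each node has expected average power at most 1. Codes may use common randomness. Logarithms are natural.

Let $H$ be the channel matrix, with $h_{ik}$ in row $k$ and column $i$. For a set $E$ of links, $H_E$ keeps only the entries in $E$. A matrix $Q=Q(H)\succeq0$ is *admissible* if $\mathbb E\,Q_{ii}\le1$ for all $i$. Put

$$\Phi_Q(A)=\mathbb E\log\det(I+AQA^\dagger),\qquad C(S)=\sup_{Q\text{ admissible}}\Phi_Q(H_{S\times S^c}).$$

Thus $C(S)$ is the capacity from $S$ to $S^c$ when the nodes on each side cooperate freely. For a given set of flows, let $\lambda$ be the supremum of their achievable common rates. The *min-cut bound* is

$$\lambda\le\bar\lambda=\min_S\frac{C(S)}{\text{number of flows from }S\text{ to }S^c}.$$

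We write $\lambda_\pi$ and $\bar\lambda_\pi$ when each node $i$ sends to $\pi(i)$, for a permutation $\pi$.

The *load* of a traffic matrix is the largest total rate sent or received by a node. Let $\lambda^*=\min_\pi\lambda_\pi>0$. By Birkhoff's theorem and time sharing, every traffic of load less than $\lambda^*$ is achievable.

The following form of ergodic state matching [10] is used throughout.

**Lemma 1.**

*(i) Suppose the designer may choose the joint law of the phase matrices of successive slots, each having i.i.d. uniform entries, and may reveal them in advance. This does not enlarge the capacity region.*

*(ii) If some rates are achievable with gains $g'_{ik}\le g_{ik}$, then half of those rates are achievable with gains $g_{ik}$.*

*Proof.* (i) Take such a code, of length $T$ and error probability at most $\epsilon$. By clipping, we may assume that its inputs are bounded. Run $B$ independent copies, drawing their phases from common randomness. Partition the set of phase matrices into finitely many equal boxes of side $\delta$.

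Round $t\le T$ lasts $(1+\epsilon)B$ slots. In it, each copy requests the box containing its $t$-th matrix. A slot goes to a waiting copy whose box contains the actual phases, and is idle if there is none. By ergodicity, all requests are met with probability tending to one as $B\to\infty$.

Each copy then sees its requested channel up to $O(\delta)$. Since inputs are bounded and the noise is Gaussian, the law of its transcript changes by $o(1)$ in total variation as $\delta\to0$. So for small $\delta$ it fails with probability at most $2\epsilon$ and uses power at most $1+\epsilon$, which the idle slots offset. With probability $1-O(\sqrt\epsilon)$ at most $\sqrt\epsilon B$ copies fail. An outer code whose rate tends to one as $\epsilon\to0$ corrects them.

(ii) Choose unit numbers $\zeta_{ik}$ with $\sqrt{2g_{ik}}\,\mathrm{Re}\,\zeta_{ik}=\sqrt{g'_{ik}}$. Send every input twice, with phases $\omega_{ik}\zeta_{ik}$ and $\omega_{ik}\bar\zeta_{ik}$. Add the two outputs and divide by $\sqrt2$. ∎

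In particular, at the cost of a factor 2, disjoint sets of nodes can operate simultaneously as isolated networks, with their gains lowered to a common value.

## III. Summary of Results

Define

$$\sigma=1-\frac\alpha4,\qquad \tau=1-\frac2\alpha,\qquad \eta=\sigma\tau=\frac{(\alpha-2)(4-\alpha)}{4\alpha}.$$

The largest value of $\eta$ is $3/2-\sqrt2<0.086$, attained at $\alpha=2\sqrt2$.

**Theorem 1 (random pairing).** *Let $2<\alpha<4$ and let $\pi$ be uniformly random.*

*(i) For every placement, w.h.p. $n^{-\eta}\bar\lambda_\pi\lesssim\lambda_\pi\le\bar\lambda_\pi$.*

*(ii) For infinitely many $n$ there is a placement with separation $\Omega(1)$ for which, w.h.p., $\lambda_\pi\asymp n^{-\eta}\bar\lambda_\pi$.*

**Theorem 2 (single flow).** *Let $2<\alpha<4$.*

*(i) For every placement, source and destination, $n^{-\sigma}\bar\lambda\lesssim\lambda\le\bar\lambda$.*

*(ii) For infinitely many $n$ there is an instance with $\lambda\asymp n^{-\sigma}\bar\lambda$.*

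The placements in Theorem 1(ii) are sparse. The next result concerns extended networks, where the min-cut law holds for $\alpha\le3$ by [4].

**Theorem 3 (extended networks).** *Let $3<\alpha<4$. There is $\epsilon>0$ such that, for infinitely many $n$, some placement with separation $\Omega(1)$ in a square of area $O(n)$ has $\lambda_\pi\le n^{-\epsilon}\bar\lambda_\pi$ w.h.p. for a uniformly random $\pi$.*

Now consider the Cox model of [5], in the plane and with a compactly supported kernel. A square of side $L=n^\gamma$ contains a Poisson process of cluster centres, $n^\nu$ on average, where $0<\nu<1$ and $\gamma>\nu/2$. Each centre generates a Poisson number of nodes with mean $q=n^{1-\nu}$, placed with a fixed bounded density within unit distance of it. Add $\lceil q\rceil$ *collectors* at distance between $L$ and $2L$ from the square. Every other node sends one flow to a collector, and the flows are divided among the collectors as evenly as possible.

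**Theorem 4 (a new regime).** *For $2<\alpha<4$, w.h.p.,*

$$n\lambda\asymp n^{\min\{1-\nu,\;2-\alpha\gamma-\nu\sigma\}},\qquad n\bar\lambda\asymp n^{\min\{1-\nu,\;2-\alpha\gamma\}}.$$

For example, with $\alpha=3$, $\gamma=1/2$ and $\nu=1/3$, the capacity exponent is $5/12$ and the min-cut exponent is $1/2$.

**Theorem 5 (reversing the flows).** *For every $\alpha>2$ and infinitely many $n$, there are a placement and a permutation $\pi$ with*

$$\lambda_{\pi^{-1}}\lesssim n^{-(\alpha-2)/(2\alpha-2)}\,\lambda_\pi .$$

The permutations $\pi$ and $\pi^{-1}$ send equally many flows across every cut. Hence Theorem 5 also applies to the strongest cut-set bound, in which one input law must serve all cuts. Theorems 1–4 concern the min-cut bound $\bar\lambda$. Table I collects the results.

**Table I. Scaling exponent of $\bar\lambda/\lambda$.**

| traffic | topology | range | exponent |
|---|---|---|---|
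| random permutation | worst case | $2<\alpha<4$ | exactly $\eta$ |
| single flow | worst case | $2<\alpha<4$ | exactly $\sigma$ |
| random permutation | worst extended network | $3<\alpha<4$ | positive |
| to remote collectors | Cox clusters, $\alpha\gamma\ge1+\nu$ | $2<\alpha<4$ | exactly $\nu\sigma$ |
| worst permutation | worst case | $\alpha>2$ | at least $\frac{\alpha-2}{2\alpha-2}$ |

## IV. Upper Bounds

### A. Weights of link sets

Fix a code of length $T$. Let $Q(H)$ be the second-moment matrix of its input given the current channel matrix, averaged over time. It is admissible.

Let $D\subset V$. Let $A=A(H)$ have rows indexed by $D$ and agree with $H$ in all columns outside $D$. The total rate $R(D)$ of the flows entering $D$ satisfies

$$R(D)\le\Phi_Q(A)+o(1)\qquad(T\to\infty).\tag{1}$$

To see this, let $\mathcal K$ consist of the messages originating in $D$, all phases and the common randomness. Fano's inequality gives

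$$TR(D)\le\sum_t\big[h(y_D[t]\mid y_D^{t-1},\mathcal K)-h(z_D[t])\big]+o(T).$$

The conditioning determines $x_D[t]$, so $y_D[t]$ may be replaced by $Ax[t]+z_D[t]$. Now drop all conditioning except $H[t]$. The Gaussian entropy bound and the concavity of $\log\det$ give (1).

To evaluate such bounds we normalize columns, as in [2], [4]. The *weight* $w(E)$ of a link set is the minimum of $\sum_i\mu_i$ over positive numbers $\mu_i$, one for each transmitter of $E$, such that

$$\sum_{k:(i,k)\in E}g_{ik}\le\mu_i\ \text{ for all }i,\qquad \sum_{i:(i,k)\in E}\frac{g_{ik}}{\mu_i}\le1\ \text{ for all }k .$$

It has two elementary properties.

- **(W1)** If $E$ has $a$ transmitters, and its gains sum to at most $s$ at every transmitter and every receiver, then $w(E)\le as$. In particular, links of length at least $d$ from $a$ nodes to $b$ nodes have weight at most $a(a+b)d^{-\alpha}$.
- **(W2)** If $E\subseteq\bigcup_jE_j$ and each node is a receiver in at most $J$ of the sets $E_j$, then $w(E)\le J\sum_jw(E_j)$.

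For (W1) take $\mu_i=s$. For (W2) add the optimal vectors and multiply by $J$. Below we always have $J\lesssim1$, and we use (W2) without comment.

**Lemma 2.** *For admissible $Q$ we have $\Phi_Q(H_E)\lesssim w(E)$. If every link from $S$ to $S^c$ lies in $E$ or has an endpoint in $Z\subseteq V$, then $C(S)\lesssim w(E)+|Z|$.*

*Proof.* We use [13, Thm. 1.5]. For independent signs $\epsilon_j$ and fixed $n\times n$ matrices $B_j$,

$$\Pr\Big(\Big\|\sum_j\epsilon_jB_j\Big\|\ge s\Big)\le2n\,e^{-s^2/2v},\qquad v=\max\Big(\Big\|\sum_jB_jB_j^\dagger\Big\|,\Big\|\sum_jB_j^\dagger B_j\Big\|\Big).$$

Divide column $i$ of $H_E$ by $\sqrt{\mu_i}$ and condition on the phases up to sign. Then $v\le1$. So for any fixed $K$, outside an event of probability $n^{-K}$,

$$\|H_Ex\|^2\le O(\log n)\sum_i\mu_i|x_i|^2\quad\text{for all }x.\tag{2}$$

Where (2) holds, use $\log\det(I+M)\le\operatorname{tr}M$. By Jensen's inequality, if $\|A\|\le n^{O(1)}$, an event of probability $p$ contributes at most $pn\log(1+n^{O(1)}/p)$ to $\Phi_Q(A)$. For large $K$ this is smaller than the weight of any nonempty link set. The first claim follows.

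For the second, write $H_{S\times S^c}=A_1+A_2$, where $A_2$ holds the links touching $Z$. Subadditivity of $\log\det(I+\cdot)$ gives $\Phi_Q(A_1+A_2)\le2\Phi_Q(A_1)+2\Phi_Q(A_2)$. The rank of $A_2$ is at most $|Z|$, so $\Phi_Q(A_2)=O(|Z|\log n)$ by Jensen's inequality. ∎

### B. Sampled cuts

If many groups of nodes transmit coherently, a small random sample of the groups predicts their combined signal. Moving the sample across the cut removes the beamforming gain, and costs only what the sample itself receives.

**Lemma 3.** *Let $D,G_1,\dots,G_p$ be disjoint sets of nodes. Partition the links entering $D$ into $E_0,E_1,\dots,E_p$, so that for $a\ge1$ the links of $E_a$ start in $G_a$. Let $F$ be the set of links that enter some $G_a$ from outside it, and put $P=\sum_{a\ge1}w(E_a)$. Every achievable traffic satisfies*

$$R(D)\lesssim w(E_0)+P+\sqrt{P\,w(F)} .$$

*Proof.* By Lemma 2 we may assume $P>0$. Let $\theta=\min(1/2,\sqrt{P/w(F)})$, and let $\chi_a$ be independent Bernoulli($\theta$) variables. Form $D'$ by adding to $D$ every group with $\chi_a=1$. Each flow entering $D$ still enters $D'$ with probability at least $1/2$.

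Apply (1) to $D'$ with the following matrix $A$. Its rows in $D$ are those of

$$H_{E_0}+\sum_{a\ge1}(1-\chi_a/\theta)H_{E_a},$$

and its rows in the sampled groups are those of $H_F$. This matrix agrees with $H$ in all columns outside $D'$. The factors $1-\chi_a/\theta$ are independent and centred, so for every $x$,

$$\mathbb E_\chi\|Ax\|^2=\|H_{E_0}x\|^2+\frac{1-\theta}{\theta}\sum_{a\ge1}\|H_{E_a}x\|^2+\theta\|H_Fx\|^2 .$$

The matrix $Q$ does not depend on $\chi$. Use (2) for each of these link sets, and treat the exceptional event as in Lemma 2, noting that $1/\theta\le n^{O(1)}$. We obtain $R(D)\lesssim w(E_0)+P/\theta+\theta w(F)$, which is the claim. ∎

### C. Worst-case topologies

In this subsection $2<\alpha<4$. Let $m=4^J$, $r_j=16^{j/\alpha}$ and $\ell=r_J=m^{2/\alpha}$. Let $N$ be the power of four with $\ell\le N<4\ell$, and put $q=m/N=\Theta(m^\tau)$.

A *horn* with apex at the origin has stages $j=0,\dots,J$. Stage $j$ has $4^j$ nodes in the square $[r_j,2r_j]\times[0,r_j]$. With $N_j=\min(4^j,N)$, divide this square into $4^j/N_j$ equal subsquares, of side

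$$s_j=r_j\sqrt{N_j/4^j}\ \ge\ \sqrt{N_j}.$$

At the lower left corner of each subsquare put a *cluster*: a square grid of $N_j$ nodes with spacing $1/2$. Clusters of the same stage are at least $s_j/2$ apart. Since $r_{j+1}/r_j=2^{4/\alpha}>2$, stage $j$ is at distance $\Omega(r_j)$ from all other stages.

Let $L\ge m$ be an integer. The *tail* consists of the integer points of the path

$$(-3\ell,m)\to(-L,m)\to(-L,0)\to(0,0).$$

The tail and the horn form the *left comet*. The *right comet* is its image under the half-turn about $(0,m/2)$. Together they form a *ring*, in which each horn faces the free end of the other tail across a gap of length $\Theta(\ell)$.

**Cuts of a ring.** Suppose $a$ nodes of $S$ reach $b\ge1$ nodes of $S^c$ with gains at least $g$. Sending independent signals, or co-phasing them at one receiver, shows that

$$C(S)\ge\log\big(1+a\max(a,b)\,g\big).\tag{3}$$

View the ring as a cyclic sequence of *stations*, each a tail node or a stage, oriented from each tail into its own horn. Call a station *inner* if at least half of it lies in $S$, and *outer* otherwise.

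If both kinds occur, some inner station is followed by an outer one. Since $16^jr_j^{-\alpha}=1$, (3) then gives $C(S)=\Omega(1)$. Co-phasing is needed only at the gaps.

Otherwise, let $X\in\{S,S^c\}$ be the side containing no tail node. It contains at most half of every stage. Some stage has a fraction $\Omega(|X\cap\text{ring}|/m)$ of its nodes in $X$, and (3) applies inside that stage.

A ring has $O(L)$ nodes, so we have proved:

> **(R)** If a tail node lies outside $X\in\{S,S^c\}$, the links of the ring alone give the cut $S$ a capacity $\Omega(|X\cap\text{ring}|/L)$. If there are tail nodes on both sides, they give $\Omega(1)$.

**Weights in a ring.** Let $D$ be the right comet, and take the clusters of the left horn as the groups of Lemma 3. Call a link *local* if its length is less than $m/4$. A local link of scale $d$ entering $D$ has $d=\Omega(\ell)$, and both its ends are within $O(d)$ of an apex. We use (W1) to bound four families of local links.

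1. *From the left tail into $D$.* At scale $d$ there are $O(d)$ transmitters and $O(m)$ receivers. The total weight is $\lesssim m\ell^{1-\alpha}=\Theta(1/q)$.
2. *From one cluster into $D$.* At scale $d$ there are at most $N$ transmitters and $O(d)$ receivers. The weight is $\lesssim\ell^{2-\alpha}=\Theta(q^{-2})$. There are $O(q+J)$ clusters, so these weights sum to $\lesssim1/q$.
3. *Between clusters of stage $j$*, which requires $4^j>N$. As $\alpha>2$, the gains at each node sum to $O(Ns_j^{-\alpha})$. The weight is $O(4^jNs_j^{-\alpha})=O((4^j/N)^{\alpha/2-1})=O(q^{\alpha/2-1})$.
4. *Into a stage from outside it.* Such a link of scale $d$ has both ends within $O(d)$ of the apex, where there are $O(d^{\alpha/2})$ nodes. Each scale has weight $O(1)$.

Let $E_a$ consist of the local links from $G_a$ into $D$, and let $E_0$ hold all other links entering $D$. Counting local links only,

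$$w(E_0)\lesssim1/q,\qquad P\lesssim1/q,\qquad w(F)\lesssim q^{\alpha/2-1}.\tag{4}$$

*Proof of Theorem 1(ii).* Take one ring with $L=m$, so that $n=\Theta(m)$. At most $\langle S\rangle$ flows leave any cut $S$, so (R) gives $\bar\lambda_\pi=\Omega(1/n)$.

The non-local links have weight $O(m^{2-\alpha})=O(1/q)$, so (4) holds for all links. Lemma 3 gives

$$R(D)\lesssim q^{-1}+\sqrt{q^{\alpha/2-2}}\lesssim q^{-\sigma}=\Theta(n^{-\eta}).$$

The number of flows leaving a fixed set $S$ is hypergeometric, with mean $\mu=|S||S^c|/n$ and variance $\mu^2/(n-1)$. By Chebyshev's inequality,

$$\text{w.h.p. at least }\langle S\rangle/4\text{ flows leave }S.\tag{5}$$

Hence $\lambda_\pi\lesssim n^{-1-\eta}$, and so $\lambda_\pi\lesssim n^{-\eta}\bar\lambda_\pi$. Part (i), proved in Section V, gives the reverse inequality. ∎

*Proof of Theorem 2(ii).* Take a single horn built with $N=1$. The source is its stage 0, and the destination is an extra node at $(3\ell,0)$. Along the sequence of stations from source to destination, every separating cut has an inner station followed by an outer one. So $\bar\lambda=\Omega(1)$.

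Apply Lemma 3 with $D$ the destination and with the horn nodes as singleton groups. Then $P=O(m\ell^{-\alpha})=O(1/m)$, and items 3 and 4 give $w(F)\lesssim m^{\alpha/2-1}$. Hence $\lambda\lesssim m^{-\sigma}$ with $n=\Theta(m)$. Part (i) gives the reverse inequality. ∎

*Proof of Theorem 3.* Let $L=m^{\lceil2/(\alpha-3)\rceil}$. Stack $t=L/(2m)$ rings with vertical period $2m$. Add two *reservoirs*, namely all integer points of $[-L,-L/2]\times[0,L]$ and of $[L/2,L]\times[0,L]$. Then $n=\Theta(L^2)$.

*The min-cut bound.* Put $u=\min(\langle S\rangle,tL)$. We show that $C(S)=\Omega(u/L)$ for every $S$, which implies $\bar\lambda_\pi=\Omega(t/n)$. By Lemma 1(ii), the contributions of disjoint node sets to $C(S)$ add up to a factor 2.

Let $s$ reservoir nodes lie on the minority side of their reservoir. The isoperimetric inequality for the grid provides $\Omega(\sqrt s)$ disjoint crossing links of unit length. So $C(S)=\Omega(s/L)$, and we may assume $s\le\delta u$ for a small constant $\delta$.

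Discard every ring whose part in some reservoir lies wholly on the minority side. There are $O(\delta u/L)$ such rings. Two cases remain.

- If the reservoirs have opposite majorities, each of the $\Omega(t)$ remaining rings contributes $\Omega(1)$ by (R).
- If they have the same majority, let $X$ be the other side. All but $O(\delta u)$ of its nodes lie on the remaining rings, and $|X|\ge u$. So (R) gives $\Omega(u/L)$.

*The capacity.* Let $D$ consist of the right reservoir and the right comets, and let the groups be all left clusters. Local links contribute $t$ times (4).

Consider the links of scale $d\in[m/4,L/8]$ that enter $D$ or a group. Their ends lie within $2d+2\ell$ of the vertical axis, hence outside the reservoirs. There are $O(td)$ such nodes, each with $O(d^2/m)$ others within distance $2d$. As $\alpha>3$, these links have weight $O(td^{3-\alpha}/m)=O(tm^{2-\alpha})=O(t/q)$. All longer links have weight $O(L^{4-\alpha})=O(t/q)$, by the choice of $L$.

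Lemma 3 and (5) now give $n\lambda_\pi\lesssim tq^{-\sigma}=\Theta(tm^{-\eta})$. Since $m$ is a fixed power of $n$, up to constants, the theorem follows. ∎

### D. Clustered random networks

We prove the two upper bounds in Theorem 4. Let $d_c=Ln^{-\nu/2}$. W.h.p. the following hold: there are $\Theta(n^\nu)$ clusters, each has $\Theta(q)$ nodes, cluster nodes are at least $n^{-2}$ apart, and every disc of radius $d_c$ contains at most $K=O(\log n)$ centres.

Join centres that are closer than $d_c/(2K)$. A connected set of $K+1$ centres would fit in a disc of radius $d_c$, so each component has at most $K$ centres. Take as groups the node sets of the components. Each has $\lesssim q$ nodes, and distinct groups are at distance $\gtrsim d_c$. Let $D$ be the set of collectors.

By (W1), $P\lesssim nqL^{-\alpha}$. The gains from a node to the other groups sum to $\lesssim qd_c^{-\alpha}$, and the links from the collectors have weight $O(nqL^{-\alpha})$. Thus $w(F)\lesssim nqd_c^{-\alpha}$. Lemma 3 gives

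$$n\lambda\lesssim nq(Ld_c)^{-\alpha/2}=n^{2-\alpha\gamma-\nu\sigma}.$$

Lemma 2, applied with $Z=D$ and then with $Z=\emptyset$, gives $n\lambda\le n\bar\lambda\lesssim\min(q,n^2L^{-\alpha})$.

### E. Reversed flows

We construct the network of Theorem 5, for any $\alpha>2$. Let $\ell=m^{2/\alpha}$ and $k=\lceil m^\tau\rceil$. Place congruent sets $V_1,\dots,V_k$ at equal intervals around a circle of length $km$. Each has a *tail* of $m$ evenly spaced nodes on an arc of length $m-\ell$. Each also has a *head* of $m$ nodes, on a grid of spacing $\Theta(m^{-1/2})$, within unit distance of the front node of the tail.

The head of $V_j$ faces the rear of $V_{j+1}$, with indices modulo $k$. Let $\pi$ be the rotation taking $V_j$ to $V_{j+1}$. Here $n=2km$.

Let $E$ consist of all links from $V_{j'}$ to $V_j$ with $1\le j<j'\le k$. It has three parts.

- The links from $V_k$ to $V_1$ have weight $O(m^2\ell^{-\alpha})=O(1)$.
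- The links from $V_{j+1}$ to $V_j$ have scales $d=\Omega(\ell)$, with $O(d)$ transmitters at scale $d$. Their weight is $\lesssim m\ell^{1-\alpha}=m^{-\tau}$ for each $j$.
- The gains between non-adjacent sets sum to $O(m^{1-\alpha})$ at each node. Their weight is $O(km^{2-\alpha})=O(1)$.

So $w(E)\lesssim1$.

Take a code for $\pi^{-1}$. Give an observer the phases, the common randomness, the messages of $V_1$ and the sequence $s[t]=H_Ex[t]+z[t]$. It can reconstruct the outputs and inputs of $V_1$ slot by slot, and so decode the messages of $V_2$. It then knows all signals entering $V_2$, so it can simulate $V_2$ and decode the messages of $V_3$. Continuing, it recovers every message whenever the code makes no error.

Fano's inequality and the Gaussian entropy bound give $2m(k-1)\lambda_{\pi^{-1}}\le\sup_Q\Phi_Q(H_E)$. By Lemma 2,

$$\lambda_{\pi^{-1}}\lesssim\frac1{km}.\tag{6}$$

## V. Lower Bounds

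The scheme has two phases. The *transport* phase routes data over a directed graph of cooperative hops. The *access* phase supplies the antennas of each hop with the symbols they must transmit. We use Lemma 1 freely, and $2<\alpha<4$ until Section V-C.

We first give two basic transmissions. Both send symbols $\xi=\pm1$, which are detected from the sign of the real part of the output. Whatever the symbols, errors are independent across uses and have probability at most $1/10$. A binary code of positive rate and relative distance $1/4$ therefore makes them reliable at constant cost. The letter $K$ denotes a large constant.

**Lemma 4.** *Let $m$ nodes have mutual gains at least $g$. They can support every traffic among themselves of load $c_0\min(1,mg)$, for an absolute constant $c_0>0$.*

*Proof.* Lower all gains to $g$. It suffices to serve a permutation $\pi$, ignoring its fixed points. If $m<200$, use direct transmissions in turn. Otherwise split the flows into $O(1)$ batches of at most $m/100$ flows, and serve a batch in two slots.

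Put $\beta=\sqrt{K/(mg)}$. In the first slot each source $i$ of the batch sends $\beta\xi_i$. In the second slot each node $r$ sends $\beta y_r$. Choose the phases of the second slot as

$$\omega'_{r,\pi(i)}=\bar\omega_{ir}\qquad(i\text{ in the batch},\ r\ne i,\pi(i)),$$

with all other phases fresh. They are i.i.d. uniform, as Lemma 1 requires.

After division by $K$, node $\pi(i)$ receives $(1-2/m)\xi_i$ plus a disturbance. The disturbance consists of noise and at most $m^2/100$ orthogonal terms of modulus $1/m$. Its mean square is at most $1/100+1/K+1/K^2$, so Chebyshev's inequality bounds the error probability by $1/10$.

Each node spends energy $O(1/(mg))$ per use. The procedure can therefore run for a fraction $\Omega(\min(1,mg))$ of the time. ∎

A *packet* is a set of at most $b$ symbols $\xi_u$ addressed to distinct nodes $u$.

**Lemma 5.** *Let $k\ge100b$ antenna nodes reach the addressees of a packet with gains at least $g$. Suppose that each antenna is given a suitable $O(\log n)$-bit function of the packet and of the phases of one slot. Then the packet can be sent in that slot, with expected energy $O(b/(k^2g))$ per antenna.*

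*Proof.* Lower the gains to $g$. Antenna $i$ is given $v_i=\sum_{u\ne i}\bar\omega_{iu}\xi_u$, rounded to within $1/10$, and it sends $Kv_i/(k\sqrt g)$. After division by $K$, node $u$ receives three terms: $\xi_u$ with a coefficient at least $1-1/k$, a rounding error of at most $1/10$, and a disturbance of mean square at most $b/k+1/K^2$. Chebyshev's inequality applies again. ∎

### A. Transport phase

Let $U$ be a set of $m$ nodes of diameter at most $12\ell$, and let $g=\ell^{-\alpha}$. For $0\le b\le m$ define

$$R_U(b)=\min\Big\{b,\ m^2g,\ \max\big[\,m^2g\,(b/m)^\sigma,\ m\sqrt{bg\lambda^*}\,\big]\Big\}.\tag{7}$$

The two terms in the maximum correspond to two ways of supplying the antennas. The first uses local cooperation. The second uses an optimal scheme for the whole network, which is why the unknown $\lambda^*$ appears.

**Lemma 6.** *Let $b\le m$ be a power of two and let $R=R_U(b)$. Consider traffic within $U$ in which each node sends at most $R/m$ and receives at most $R/b$. Scaled down by a poly-logarithmic factor, it can be delivered using only the links inside $U$, together with an auxiliary traffic among the nodes of $U$ of load at most $\lambda^*$.*

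The proof is in Section V-B.

For each scale $\ell$, partition the plane into square *cells* of side $\ell$. The *block* of a cell is the set of nodes within $6\ell$ of its centre. We regard blocks of different cells as distinct. Each node lies in $O(\log n)$ blocks.

Build a directed graph $\mathcal G$ on $V$ and additional *hubs*. There is one hub for each block $U$ and each power of two $b\le|U|$. Every node of $U$ has an edge of capacity $R_U(b)/|U|$ to this hub, and an edge of capacity $R_U(b)/b$ from it.

The hubs fall into $O(\log^2n)$ classes, each with pairwise disjoint blocks. By Lemma 1(ii) the hubs of one class can operate simultaneously, and their auxiliary traffic has load at most $\lambda^*$. Time sharing and pipelining over frames then show that **every multicommodity flow in $\mathcal G$ is achievable up to a poly-logarithmic factor**.

For a cut $S\subset V$ and a block $U$, write $a_U=|U\cap S|$, $b_U=|U\setminus S|$ and $m_U=|U|$. Define

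$$\Psi(S)=\sum_U\Psi_U,\qquad \Psi_U=\frac{a_U}{m_U}R_U(b_U).$$

Every cut of $\mathcal G$ that induces $S$ on $V$ has capacity at least $\Psi(S)/2$. Indeed, consider the hub of $U$ with $b\le b_U<2b$. On either side of the cut it contributes at least $(a_U/m_U)R_U(b)$, and $R_U(b)\ge R_U(b_U)/2$ by (7).

The next lemma compares $\Psi$ with true cut capacities. Its second part uses the following observation. If a few receivers face many transmitters, one can move the receivers across the cut and cut the network cheaply behind them.

**Lemma 7.** *For every $S\subset V$:*

*(i) $C(S)\lesssim n^\sigma\Psi(S)$.*

*(ii) There is $M\subseteq S^c$ with $|M|\le2n^{-\eta}\Psi(S)/\lambda^*$ and $C(S\cup M)\lesssim n^\eta\Psi(S)$.*

*Proof.* Assign each link to the cell of its own scale $\ell$ that contains its transmitter. Both ends of the link are within $3\ell$ of the centre of that cell. We drop the subscript $U$ when the block is clear, and consider only blocks with $a,b\ge1$.

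Call a block *saturated* if $R_U(b)=b$. In that case $\min(a,b)\le2ab/m=2\Psi_U$.

(i) Let $Z$ be the union of the smaller sides of the saturated blocks. In any other block, (7) gives $R_U(b)\ge n^{-\sigma}m^2g$. The crossing links assigned to its cell thus have weight at most $amg\le n^\sigma\Psi_U$. Apply Lemma 2.

(ii) Call an unsaturated block *critical* if $R_U(b)<n^{-\eta}m^2g$, and *ordinary* otherwise. In a critical block, $R=R_U(b)$ equals the maximum in (7). The first term of that maximum gives $(b/m)^\sigma<n^{-\sigma\tau}$, that is,

$$b<n^{-\tau}m .$$

In particular $b\le a$ and $R\le2\Psi_U$. Since $\alpha\tau=\alpha-2$, we also have

$$\frac{b^\alpha g}{R}\le m^{\alpha-2}\Big(\frac bm\Big)^{\alpha-\sigma}\le n^{\alpha-2-\tau(\alpha-\sigma)}=n^\eta.\tag{8}$$

The second term of the maximum gives $m^2g\,b\lambda^*\le R^2\le R\,n^{-\eta}m^2g$. Hence

$$b\le2n^{-\eta}\Psi_U/\lambda^*.\tag{9}$$

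*Choice of $M$.* In each critical block, draw a circle about the centre of its cell, with radius uniform in $[3\ell,4\ell]$. Let $n_d$ be the number of nodes of $U\setminus S$ within distance $2d$ of the circle. Then $\mathbb E\,n_d\le4bd/\ell$. So some radius has $n_d\lesssim bd/\ell$ for all scales $d$ at once, and we fix such a radius.

Let $M_U$ consist of the nodes of $U\setminus S$ inside the circle, and let $M=\bigcup M_U$. Summing (9) gives the bound on $|M|$. It remains to bound the links leaving $S\cup M$.

*Short links.* Call such a link *short* if it starts in some $M_U$ and has scale $d\le\ell_U$. Both its ends lie in $U\setminus S$, on opposite sides of the circle. Since $n_d$ is an integer and $\alpha>2$, the short links of $U$ at scale $d$ have weight at most

$$2n_d^2d^{-\alpha}\le2(n_d/d)^\alpha\lesssim b^\alpha g\le2n^\eta\Psi_U,$$

where the last step is (8).

*Other links.* Consider the remaining crossing links assigned to a cell of scale $\ell'$, with block $U'$. Their receivers are among the $b_{U'}$ nodes of $U'\setminus S$. Each transmitter lies in $U'\cap S$, or in some $M_U$ with $\ell_U\le\ell'/2$.

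In the second case every node of $U$ is within $10\ell_U\le5\ell'$ of that transmitter, so $U\subseteq U'$. Since $|M_U|\le b_U\le a_U$ and each node lies in $O(\log n)$ blocks, the total number of transmitters is $O(a_{U'}\log n)$. There are three cases.

- If $U'$ is critical, there are no such links, because their receivers would belong to $M_{U'}$.
- If $U'$ is saturated, the links are covered by $\lesssim\min(a_{U'},b_{U'})\le2\Psi_{U'}$ nodes, which we put in $Z$.
- If $U'$ is ordinary, the links have weight $\lesssim a_{U'}m_{U'}(\ell')^{-\alpha}\le n^\eta\Psi_{U'}$.

Each node is a receiver in $O(\log^2n)$ of these link sets. Lemma 2 and (W2) complete the proof. ∎

*Proof of Theorem 2(i).* Apply the max-flow min-cut theorem to $\mathcal G$, and then Lemma 7(i). ∎

*Proof of Theorem 1(i).* We use the directed product-flow theorem of Leighton and Rao [14, Thm. 17]. In a directed graph with a set $V$ of $n$ terminals, all ordered pairs of terminals can be served simultaneously at a rate

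$$f=\Omega\Big(\frac1{\log n}\ \min_X\frac{\text{capacity of the edges leaving }X}{|V\cap X|\,|V\setminus X|}\Big).$$

Routing through uniformly chosen intermediate nodes [15] then carries every permutation at rate $nf/2$. Applying this to $\mathcal G$, we find a nontrivial cut $S$ with

$$\Psi(S)\lesssim\lambda^*\langle S\rangle .$$

Lemma 7(ii) provides $M$ with $|M|\lesssim n^{-\eta}\langle S\rangle$. For large $n$, the cut $S'=S\cup M$ therefore has $\langle S'\rangle\ge\langle S\rangle/2$, and

$$C(S')\lesssim n^\eta\lambda^*\langle S'\rangle .$$

The cut $S'$ does not depend on $\pi$. By (5), w.h.p.

$$\bar\lambda_\pi\le4C(S')/\langle S'\rangle\lesssim n^\eta\lambda^*\le n^\eta\lambda_\pi .\qquad∎$$

### B. Access phase

*Proof of Lemma 6.* Put

$$c=\max\{\lambda^*,\ bg(m/b)^{\alpha/2}\},$$

so that $R=\min\{b,\ m^2g,\ m\sqrt{bgc}\}$. If $R/(mg)\le800b$, the traffic has load $O(\min(1,mg))$ and Lemma 4 suffices.

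Otherwise let $k$ be the power of two with $k\le R/(mg)<2k$. Then $400b\le k\le m$. The rate $\rho=Rk/m$ satisfies

$$\rho\le b,\qquad \rho\le2k^2g\le2bc.\tag{10}$$

We split the nodes into teams of size $k$, each of which will handle data at rate $O(\rho)$.

*Teams.* Select $m'$ nodes of $U$, where $m'$ is a power of two and $m'>m/2$. Order them along a Hilbert curve filling a square of side $12\ell$ that contains $U$. A *run* is a dyadic interval of this order.

The Hilbert curve is Hölder continuous with exponent $1/2$. Hence the squared diameters of the runs of any one size sum to $O(\ell^2)$. Call a run of size $s$ *wide* if its squared diameter exceeds $K\ell^2(s/m)\log n$. For $K$ large, the wide runs of all sizes cover at most $m'/2$ nodes. Within any other run, all gains are $\gtrsim g(m/s)^{\alpha/2}$.

Call a node an *antenna* if it lies in no wide run of size at least $b$. A *team* is a run of size $k$ containing at least $k/4$ antennas. At least half of the selected nodes are antennas, so at least a third of the runs of size $k$ are teams.

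*Packets.* Over a long frame, list the coded bits by destination and deal them cyclically into packets, $\Theta(R/b)$ packets per unit time. The limits on the traffic ensure that each packet has at most $b$ bits, with distinct addressees.

Assign the packets evenly to the teams, and within each team evenly to its nodes. A team gets $O(\rho/b)$ packets per unit time. Sending the bits from their sources to these holders is a traffic of load $O(R/m)=O(\min(1,mg))$, which Lemma 4 supports.

*Supplying the antennas.* Each packet is given a future slot, whose phases are known in advance by Lemma 1. Every antenna of its team needs the corresponding symbol of Lemma 5.

If $c=\lambda^*$, the holder computes the symbols and sends them as auxiliary traffic. By (10), its load is $O((\rho/b)\log n)\lesssim\lambda^*$.

Otherwise the team copies its packets down the tree of runs. For $s=k,k/2,\dots,2b$, every run of size $s$ that contains antennas holds a copy of all the team's packets, spread evenly over its nodes. It passes one copy to each of its halves, again spread evenly. In the runs of size $b$, the holders finally compute the symbols and send them to the antennas of their own run.

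The step at size $s$ is a traffic of load $\lesssim\rho/s$ inside runs that are not wide. For $s\ge b$, (10) and $\alpha<4$ give

$$\rho\le s,\qquad \rho\le2b^2g(m/b)^{\alpha/2}\le2s^2g(m/s)^{\alpha/2}.$$

So Lemma 4 supports this step up to a poly-logarithmic factor. Runs of equal size are disjoint and work simultaneously, and the $O(\log n)$ sizes share time.

*Transmission.* The packets are sent one per slot by Lemma 5, which applies since $k/4\ge100b$. This takes a fraction $O(R/b)=O(1)$ of the time. By (10), each antenna uses average power

$$O\Big(\frac\rho b\cdot\frac b{k^2g}\Big)=O(1).$$

Scaling the traffic down by a poly-logarithmic factor meets all time and power constraints. ∎

### C. Completing Theorems 4 and 5

*Proof of Theorem 4.* The upper bounds were proved in Section IV-D. Apply Lemma 6 to the whole network, with $\ell=L$ and $b=\Theta(q)$. It gives

$$n\lambda\gtrsim\min\{q,\ n^2L^{-\alpha}(q/n)^\sigma\}.$$

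For the min-cut bound, let $S$ contain $a\ge1$ sources, and let $b\ge1$ collectors lie outside $S$. At most $\min(a,O(bn/q))$ flows leave $S$.

If $S$ contains at most half of the sources, Lemma 4 gives $C(S)=\Omega(a\min(1,nL^{-\alpha}))$. Otherwise Lemma 5, with free cooperation inside $S$, gives $C(S)=\Omega(\min(b,n^2L^{-\alpha}))$. In both cases the ratio of capacity to number of flows is $\Omega(\min(q,n^2L^{-\alpha})/n)$. ∎

*Proof of Theorem 5.* In the network of Section IV-E, remove all unwanted links by Lemma 1(ii). Data moves along a tail at rate $\Omega(1)$. The head nodes, taking turns, exchange data with the front node at total rate $\Omega(1)$.

The front node also broadcasts the outgoing data to its head at rate $\Omega(1)$. The head co-phases this data at the rear node of the next tail, with signal-to-noise ratio $\Omega(m^2\ell^{-\alpha})=\Omega(1)$.

Each of these hops carries $O(m)$ flows of $\pi$, so $\lambda_\pi=\Omega(1/m)$. By (6), $\lambda_{\pi^{-1}}\lesssim\lambda_\pi/k$. Finally, $k=\Theta(n^{\tau/(1+\tau)})$ and $\tau/(1+\tau)=(\alpha-2)/(2\alpha-2)$. ∎

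## VI. Conclusions

For $2<\alpha<4$, the min-cut bound predicts the throughput exponent of every planar network to within $(\alpha-2)(4-\alpha)/(4\alpha)$, and this error is attained. The loss is the cost of sharing data among beamforming nodes. It also appears in extended networks when $\alpha>3$, and in clustered random networks that report to remote collectors.

We have not given a formula that is accurate to a poly-logarithmic factor for each individual placement. Theorem 5 rules out a formula based on cut loads for general traffic. For random pairing, it remains open whether the cut-set bound with a single input law, of which Lemma 3 is a consequence, is always tight in this sense.
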